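\documentclass[10pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\sym}{\mathfrak S}
\newcommand{\ko}{\mathcal O}
\newcommand{\kc}{\mathcal C}
\newcommand{\kd}{\mathcal D}
\newcommand{\sfL}{\mathsf L}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
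\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
\textbf{\Large Autoequivalences of symmetric quotient stacks\\[0.5ex]
and of Hilbert squares and cubes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\small\scshape Abstract}
Let $X$ be a smooth projective variety with ample or anti-ample canonical
bundle. We determine the group of autoequivalences of $\DD^{\sym_n}(X^n)$
for all $n$ if $\dim X\geq3$, and for $n=2,3$ if $X$ is a surface. In the
first case every autoequivalence is standard. In the second case we obtain
the groups for the Hilbert schemes $X^{[2]}$ and $X^{[3]}$, with generators
and relations; these were the subject of a conjecture of Krug. For
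autoequivalences which are linear over the symmetric product, no assumption
on the canonical bundle is needed.
\end{quote}

\section{Introduction and Setup}

Constructing autoequivalences of a derived category is usually much easier
than showing that all of them have been found. For a finite group acting on
a variety, Ploog \cite{ploog} produces autoequivalences of the equivariant
category by inflating linearised kernels. His main example is the action of
$\sym_n$ on $X^n$, which for a surface $X$ yields autoequivalences of the
Hilbert scheme $X^{[n]}$. Krug \cite{krug15,krug19} found further ones,
twists along $\IP$-functors, which exist for every surface. He conjectured
that for $n=2,3$ and $\omega_X^{\pm1}$ ample, these twists and the standard
autoequivalences generate the whole group \cite[Conjecture 7.5; 5.14 in the
arXiv version]{krug19}. Belmans, Oberdieck and Rennemo \cite{bor} computed
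the automorphisms of these Hilbert schemes and pointed to the
autoequivalences as the remaining problem.

In this article we compute such groups. Let $X$ be a smooth projective
variety of dimension $m\geq2$, let $n\geq2$, and put $X^{(n)}:=X^n/\sym_n$.
Theorem \ref{linear} says that the autoequivalences of $\DD^{\sym_n}(X^n)$
which are linear over $X^{(n)}$ form the group
\[ \IZ\times\Pic(X^{(n)})\times\Gamma, \qquad
 \Gamma=\begin{cases}
  \IZ/2\IZ & \text{for $m\geq3$ and all $n$,}\\
  \IZ/2\IZ*\IZ & \text{for $m=2$, $n=2$,}\\
  \IZ/2\IZ*\IZ*\IZ & \text{for $m=2$, $n=3$.}
 \end{cases} \]
If $\omega_X^{\pm1}$ is ample, the full group is the semidirect product of
this group with $\Aut(X^{(n)})$, see Theorem \ref{full}. Surfaces with
$n\geq4$ are not covered.

The problem is local on $X^{(n)}$. For $m=n=2$ the local model is the
$A_1$-singularity, whose autoequivalences were determined by Ishii, Ueda
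and Uehara \cite{iu,iuu}. We follow them in simplifying an object by
successive twists. Their arguments rely on dimension two, and our
substitute is the action of $\SL_m$ on the local model. Every local
autoequivalence turns out to be $\SL_m$-equivariant, so the Weyl group
matches the highest and the lowest weights of the images of simple objects.
This severely restricts both.

The ground field is $\IC$ throughout, and functors are derived.

\subsection{Linear autoequivalences} \label{generators}

By \cite{kawamata}, every autoequivalence $\Phi$ of $\DD^{\sym_n}(X^n)$ has
a kernel $K$. We call $\Phi$ \emph{linear} if $K$ is supported on
$X^n\times_{X^{(n)}}X^n$ and if, over each affine open subset of $X^{(n)}$,
the two actions of a regular function on $K$ agree. Linear autoequivalences
form a subgroup $\Aut_\lin$. It contains the shifts and the twists by
linearised line bundles, in particular the twist $\sigma$ by the sign
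character.

For $m=2$, the structure sheaf of the isospectral Hilbert scheme is the
kernel of an equivalence $\DD^{\sym_n}(X^n)\to\Db(X^{[n]})$; see
\cite{bkr,haiman}, and \cite{krug18} for this direction of the functor. Let
$\sfL\in\Aut_\lin$ correspond to the twist by $\det\ko_X^{[n]}$.

For $m=2$ and $n=3$, the push-forward $H:\Db(X)\to\DD^{\sym_3}(X^3)$ along
the small diagonal, with the trivial linearisation, is a $\IP^2$-functor
\cite{krug15}. Let $\tau$ be its twist in the sense of \cite{addington}. It
fixes the objects killed by the right adjoint of $H$, and it satisfies
$\tau H(E)\cong H(E\otimes\omega_X^{-3})[-4]$. It commutes with the twists
by $\Pic(X^{(n)})$, since $H$ intertwines these with line bundle twists on
$X$; see \cite[\S2]{krug15}. The kernel of $\tau$ has the required support.
The two actions of functions on it differ by a ring automorphism which is
the identity off the small diagonal, so $\tau$ is linear.

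\subsection{The local model and its linearisation}

Let $W\subset\GL(U)$ be a finite group, $m\geq2$ and $V:=\IC^m\otimes U$.
Linearised sheaves on $V$ are modules over $\Lambda:=\IC[V]\rtimes W$, whose
centre is $R:=\IC[V]^W$. A hat denotes completion at the origin. An
irreducible representation $\lambda$ of $W$ gives a projective module
$P_\lambda$ and a simple module $S_\lambda$ supported at the origin, and
\begin{equation} \label{ext-simple}
 \Ext^*(S_\lambda,S_\mu)=\Hom_W(\lambda,\textstyle\bigwedge^*V\otimes\mu).
\end{equation}
The group $G:=\SL_m\times\Gm$ acts on $V$, the second factor by scaling.
We always take $\Ext^*$ in $\DD^W(V)$, so for $G$-equivariant objects it is
a representation of $G$.

A \emph{linear tilting complex} is a tilting complex $T$ over $\hat\Lambda$
with an isomorphism of $\hat R$-algebras $\End(T)\cong\End(\hat\Lambda)$.
We call it \emph{trivial} if it is a shift of a projective module. The next
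lemma is a version for connected groups of the passage from invariant to
linearised objects in \cite{ploog}. Deducing invariance from rigidity is a
familiar idea, see \cite{hzs}.

\begin{lemma} \label{linearise}
Every linear tilting complex is the completion of $\Phi(\Lambda)$ for a
$G$-equivariant autoequivalence $\Phi$ of $\DD^W(V)$. The objects
$E_\lambda:=\Phi(S_\lambda)$ and $\Phi^{-1}(S_\lambda)$ have cohomology of
finite length, supported at the origin, and
$\Ext^*(E_\lambda,E_\mu)\cong\Ext^*(S_\lambda,S_\mu)$ as
$G$-representations.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the radical of $\hat\Lambda$ and take $T$ minimal, so
$dT\subset\mathfrak mT$. A \emph{lift} of $D\in\mathrm{Lie}(G)$ is a
$\IC$-linear chain map $\nabla:T\to T$ with $\nabla(at)=D(a)t+a\nabla(t)$.
Such maps exist termwise. The obstruction $[\nabla,d]$ lies in
$\Hom(T,T[1])=0$, so lifts exist.

The derivation $[\nabla,-]$ of $\End(T)$ differs from $D$ by an
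$\hat R$-linear derivation of $\hat\Lambda$. Where $W$ acts freely,
$\hat\Lambda$ is an Azumaya algebra, so this difference is the commutator
with a unique trace-free element. That element extends over the complement,
which has codimension at least two. Hence $\nabla$ can be corrected to
induce $D$ on $\End(T)$.

The lifts with this property form an extension of $\mathrm{Lie}(G)$ by the
chain maps homotopic to elements of $\hat R$. By minimality these are
$\IC\oplus\mathfrak n$ with $\mathfrak nT\subset\mathfrak mT$. Whitehead's
lemma, applied along the $\mathfrak m$-adic filtration, splits the
extension over $\mathfrak{sl}_m$. This action integrates to $\SL_m$ on each
$T/\mathfrak m^kT$. By complete reducibility, the Euler field has a lift of
this kind which commutes with $\SL_m$. Its semisimple part is another one.
The eigenvalues lie in a single class modulo $\IZ$: otherwise $T$ would
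split into summands with no morphisms between them, whereas $\hat\Lambda$
is a connected ring. After adding a scalar we get an action of $G$ on $T$
which induces the given action on $\End(T)$.

The $\Gm$-finite vectors form a $G$-equivariant perfect complex over
$\Lambda$ with completion $T$. It is tilting, since for graded complexes
this can be tested after completion. Truncation connects its endomorphism
dg algebra to $\End(\Lambda)$ by $G$-equivariant quasi-isomorphisms, and
derived Morita theory \cite{keller} provides $\Phi$. Supports over $R$ are
preserved because the isomorphism of endomorphism rings is $R$-linear.
\end{proof}

\subsection{Extremal weights}

A cocharacter $\xi$ of $\SL_m$ splits $V=V_+\oplus V_0\oplus V_-$ according
to the sign of the weights. Let $\eta$ be the weight of $\det V_+$. The
weight $i$ part $E^{(i)}$ of a $G$-equivariant complex $E$ is a complex of
$\IC[V_0]\rtimes W$-modules.

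\begin{lemma} \label{extremal}
Let $E,F$ be $G$-equivariant complexes with cohomology of finite length.
Let $i$ be the lowest weight of $\HH^*(E)$ and $j$ the highest weight of
$\HH^*(F)$. Then the weights of $\Ext^*(E,F)$ are at most $j-i+\eta$. Up to
a shift, the part of that weight is
$\Ext^*_{\IC[V_0]\rtimes W}(E^{(i)},F^{(j)}\otimes\det V_+)$.
\end{lemma}

\begin{proof}
Represent $E$ and $F$ by complexes of modules of finite length. Then
$\Ext^*(E,F)$ is computed by the Koszul complex
$\Hom_W(E,\bigwedge^*V\otimes F)$. Filter it by the degree in
$\bigwedge^*(V_+\oplus V_-)$. The resulting spectral sequence respects
weights and starts from
$\Ext^*_{\IC[V_0]\rtimes W}(E,F\otimes\bigwedge^*(V_+\oplus V_-))$. This
vanishes in weights above $j-i+\eta$, and has only the stated term in that
weight.
\end{proof}

\begin{lemma} \label{trivial-action}
In Lemma \ref{linearise}, suppose that $\SL_m$ acts trivially on all
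$\HH^*(E_\lambda)$. Then the tilting complex is trivial.
\end{lemma}

\begin{proof}
Choose $\xi$ with $V_0=0$. Let $M$ be the matrix of total multiplicities of
the irreducible representations of $W$ in the $\HH^*(E_\lambda)$. Let $C$ be
the permutation matrix of $-\otimes\det V_+$. Comparing the weight $\eta$
parts of $\Ext^*(E_\lambda,E_\mu)$ and $\Ext^*(S_\lambda,S_\mu)$ by Lemma
\ref{extremal} gives $M^tCM=C$. So $M$ and $M^{-1}$ have non-negative
integer entries, and $M$ is a permutation matrix. Thus
$E_\lambda\cong S_{\pi(\lambda)}[k_\lambda]$ for a permutation $\pi$.

Let $\lambda\neq\mu$ and $\Ext^1(S_{\pi(\lambda)},S_{\pi(\mu)})\neq0$. Then
$\Ext^{1+k_\lambda-k_\mu}(S_\lambda,S_\mu)\neq0$, whence
$k_\lambda\geq k_\mu$. The McKay quiver of a faithful representation is
strongly connected, so all $k_\lambda$ agree. Therefore
$\Ext^*(\Phi(\Lambda),\bigoplus S_\lambda)$ is concentrated in one degree,
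as required.
\end{proof}

\section{Groups of local autoequivalences}

\subsection{Three or more copies of a representation}

\begin{theorem} \label{local-high}
Let $m\geq3$ and suppose that the character $\chi:=\det U$ of $W$ satisfies
$\chi^2=1$. Then every linear tilting complex is trivial.
\end{theorem}

\begin{proof}
Put $a=1$ if $m$ is odd and $a=2$ if $m$ is even. Let $\xi$ have on $\IC^m$
the weights $1$ and $-1$, each $a$ times, and otherwise the weight $0$.
There is an element of $\SL_m$ which inverts $\xi$ and acts trivially on
$V_0$. Fix $E=E_\lambda$ and let $j$ be the highest weight of $\HH^*(E)$.
Then the lowest weight is $-j$, and $E^{(-j)}\cong E^{(j)}=:N$. By Lemma
\ref{extremal}, the weight $2j+\eta$ part of $\Ext^*(E,E)$ is
$\Ext^*_{\IC[V_0]\rtimes W}(N,N\otimes\chi^a)$.

If $m$ is even, this space contains $\mathrm{id}_N$. If $m$ is odd, then
$\det V_0=\chi$, and the space is Serre dual to one containing
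$\mathrm{id}_N$. In both cases it is non-zero. By \eqref{ext-simple}, the
weights of $\Ext^*(E,E)$ are at most $\eta$. Hence $j=0$. So $\SL_m$ acts
trivially on $\HH^*(E)$, and Lemma \ref{trivial-action} applies.
\end{proof}

For $m=2$ the same argument leads to $\Hom_W(N,N\otimes\chi)$, which can
vanish. This is where non-trivial autoequivalences come from.

\subsection{Phases on the Hilbert scheme} \label{phases}

For the rest of this section let $m=2$, $n\in\{2,3\}$ and $W=\sym_n$, and
let $U=h$ be the standard representation of dimension $n-1$. Put
$\rho:=(n-1)/2$. Write $\IC[V]=\IC[x,y]$, where $x$ and $y$ each stand for
a set of coordinates on $h$. Weights now refer to the torus
$A\subset\SL_2$ for which $x$ has weight $-1$ and $y$ has weight $1$. The
twist $\tw j$ raises weights by $j$, and $w\in\SL_2$ is a Weyl element.

We have $(\IC^2)^{[n]}=Y\times\IC^2$, where $Y$ is a crepant resolution of
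$V/W$. We identify $\DD^W(V)$ with $\Db(Y)$ by
$E\mapsto(\mathcal P\otimes_{\IC[V]}E)^W$, where $\mathcal P$ is the
Procesi bundle. This defines $G$-equivariant autoequivalences $\sigma$ and
$\sfL$ as in \ref{generators}.

The $A$-fixed points of $Y$ are the monomial ideals. They are indexed by the
partitions $p$ of $n$, and $w$ maps $p$ to its transpose $p'$. Put
$b(p):=\sum(i-1)p_i$. By \cite{haiman} and the hook formula for tangent
weights, we have at $p$:
\begin{itemize}
\item the weights of $\mathcal P$ lie in $[-b(p),b(p')]$;
\item the weight of $\det\ko^{[n]}$ is $\ell_p:=b(p')-b(p)$;
\item the sum of the positive tangent weights is $\eta_p:=b(p)+b(p')+n-1$.
\end{itemize}
We call $(n)$ and $(1^n)$ the \emph{outer} points. They have
$\ell_p=\pm\ell$ with $\ell:=\binom n2$. For $n=3$ there is also the
\emph{middle} point $(2,1)$, with $\ell_p=0$.

Let $\kd$ be the derived category of $(A\times\Gm)$-equivariant objects
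supported on $\{y=0\}$. On $Y$, they are the objects supported on the union
$Y^+$ of the attracting cells of the fixed points. The cell of one of the
outer points is closed. From now on a \emph{shift} may include a twist by a
character of the factor $\Gm$, and $\tw{\Theta}$ denotes the class of
finite direct sums of shifts of an object $\Theta$.

We use the following form of Halpern-Leistner's results
\cite[Theorem 2.10 and its proof, Theorem 3.29]{hl}. Given integers
$\nu=(\nu_p)$, let $\DD_{\geq\nu}$, resp.\ $\DD_{<\nu}$, consist of the
equivariant objects on $Y$ whose derived fibre at every $p$ has weights
$\geq\nu_p$, resp.\ $<\nu_p+\eta_p$. Then:
\begin{enumerate}
\item[(a)] $\Ext^*(F,F')^A=0$ for $F\in\DD_{\geq\nu}$ and
 $F'\in\kd\cap\DD_{<\nu}$.
\item[(b)] $\kd\cap\DD_{<\nu}$ and $\kd\cap\DD_{\geq\nu}$ form a
 semiorthogonal decomposition of $\kd$.
\item[(c)] If $\nu'$ arises from $\nu$ by raising $\nu_p$ by one, then
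 $\kd\cap\DD_{\geq\nu}\cap\DD_{<\nu'}=\tw\Theta$ with
 $\Ext^*(\Theta,\Theta)^A=\IC$. Near $p$, the object $\Theta$ is the
 structure sheaf of the cell of $p$, twisted by a character. If the cell is
 closed, this holds on all of $Y$.
\end{enumerate}
For real $s$ put $c_p(s):=(\varepsilon s-\frac12)\ell_p$, where the sign
$\varepsilon$ will be fixed in Lemma \ref{verma}. Define
\begin{align*}
 \phi_s^+(F)&:=\max\{j-\eta_p/2+c_p(s) : j\text{ a weight of }F|_p,\ p\in Y^A\},\\
 \phi_s^-(F)&:=\min\{j+\eta_p/2+c_p(s) : j\text{ a weight of }F|_p,\ p\in Y^A\},\\
 \kc_s(a)&:=\{F\in\kd : \phi^+_s(F)\leq a\leq\phi^-_s(F)\}.
\end{align*}
This is the slope condition for $K$-theoretic stable envelopes
\cite{okounkov}. The idea of lifting it to categories by means of \cite{hl}
is due to Halpern-Leistner, Maulik and Okounkov.

Objects of $\kc_s(a)$ are said to have \emph{phase} $a$. For
$\nu_p=\lceil a-\eta_p/2-c_p(s)\rceil$, the categories $\DD_{\geq\nu}$ and
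$\DD_{<\nu}$ are given by $\phi^-_s\geq a$ and $\phi^+_s<a$. So by (b),
every $F\in\kd$ has a unique finite filtration with factors in the
$\kc_s(a)$, ordered by phase. The largest phase is $\phi_s^+(F)$, and we
call its factor the \emph{top} of $F$ at $s$.

Call $s$ \emph{generic} if $s\notin\frac1{2\ell}\IZ$. For such $s$,
statement (c) gives an object $\Theta_p=\Theta_p^s$ for each $p$, and every
non-zero $\kc_s(a)$ is generated by a single $\Theta_p\tw j$. The object
$\Theta_p^s$ is locally constant in $s$, and its phase is an affine
function of slope $\varepsilon\ell_p$.

For arbitrary $s_0$, let $s$ approach $s_0$ from one side. Then
$\kc_{s_0}(a)$ is generated by those $\Theta^s_p\tw j$ whose phase tends to
$a$. Listed by increasing phase, they form an exceptional collection. We
call it the \emph{left} or \emph{right frame} of $\kc_{s_0}(a)$.

For $F,F'\in\kd$ put
\[ B(F,F'):=\Ext^*(wF,F'). \]
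This space is finite-dimensional, because the supports meet only over the
origin. We call $F$ \emph{isotropic} if $B(F,F)=0$.

\begin{lemma} \label{pairing} \leavevmode
\begin{enumerate}
\item[(1)] If $F\in\kc_s(a)$ and $F'\in\kc_s(a')$, then $B(F,F')$ is
 concentrated in weight $a+a'$.
\item[(2)] For generic $s$, we have $B(\Theta_p,\Theta_q)\neq0$ if and only
 if $q=p'$. For outer $p$, the space $B(\Theta_p,\Theta_{p'})$ has
 dimension one.
\item[(3)] Let $N\in\kc_s(a)$ be isotropic, and let $\Theta$ be a member of
 a frame of $\kc_s(a)$ which belongs to an outer point. If $B(\Theta,N)=0$,
 then $N\in\tw\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\ell_{p'}=-\ell_p$ and $\eta_{p'}=\eta_p$, we have
$\phi_s^-(wF)=-\phi_s^+(F)$. So (a) shows that $B(F,F')$ has no weights
above $a+a'$. Serre duality and $w$ give
\begin{equation} \label{serre}
 B^i(F,F')\cong\Ext^{2n-2-i}(F',wF)^*\cong B^{2n-2-i}(F',F)^*.
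\end{equation}
It remains to exclude weights below $a+a'$. The dual $F^\vee$ on $Y$ lies
in $\kd$, and $B(F,F')\cong\Ext^*(F'^\vee,wF^\vee)$. Applying $w$, this is
$B(F'^\vee,F^\vee)$ with all weights negated. Now replace each $c_p(s)$ by
$-c_p(s)$ in the definitions. Then $F^\vee$ and $F'^\vee$ have the phases
$-a$ and $-a'$. The bound just proved applies to this choice as well, and
shows that $B(F'^\vee,F^\vee)$ has no weights above $-a-a'$.

(2) If $B(\Theta_p,\Theta_q)\neq0$, then by (1) the sum of the two phases is
locally constant in $s$. So $\ell_p+\ell_q=0$, i.e.\ $q=p'$. Conversely,
$B(\Theta_p,S_\lambda)\neq0$ for some $\lambda$, and $S_\lambda$ is built
from the $\Theta_q\tw j$. Hence $B(\Theta_p,\Theta_{p'})\neq0$.

Let $C$ be the closed cell and $p$ its fixed point. Then $wC\cap Y^+$ is a
compact $A$-stable subvariety of the affine space $wC$, so it equals
$\{p'\}$. There $wC$ is transversal to the cell of $p'$. By (c),
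$B(\Theta_p,\Theta_{p'})$ has dimension one, and \eqref{serre} treats the
other outer point.

(3) By (2), the other outer member of the frame does not occur in $N$. Let
$M$ be the multiplicity space of the middle member, if there is one. Then
$B(N,N)=M^*\otimes M\otimes B(\Theta_{(2,1)},\Theta_{(2,1)})$, so $M=0$.
\end{proof}

Put $\Delta_\lambda:=\lambda\otimes\IC[x,y]/(y)$. The Koszul resolution
shows that
\begin{equation} \label{ext-verma}
 \Ext^*(\Delta_\lambda,\Delta_\mu)
 =\Hom_W(\lambda,\mathrm{Sym}^*h\otimes\textstyle\bigwedge^*h\otimes\mu).
\end{equation}
Here both copies of $h$ have weight $-1$, and they have cohomological
degrees $0$ and $1$. It also shows that $B(\Delta_\lambda,\Delta_\mu)\neq0$
if and only if $\mu=\lambda\otimes\sgn$.

\begin{lemma} \label{verma}
For generic $s$ with $|s|<1/n$, the objects $\Theta_p$ are the
$\Delta_\lambda$, up to twists and shifts. For a suitable sign
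$\varepsilon$, the phases of $\Delta_\triv$ and $\Delta_\sgn$ are
$\rho-\ell s$ and $\rho+\ell s$. If $n=3$, the phase of $\Delta_h$ is
$\rho$. In particular, $\sigma\kc_s(a)=\kc_{-s}(a)$ for $|s|\leq1/n$.
\end{lemma}

\begin{proof}
By the Koszul resolution, the weights of $\Delta_\lambda|_p$ lie in
$[-b(p),b(p')+n-1]$. Hence $\Delta_\lambda\in\kc_0(\rho)$. The
$\Delta_\lambda\tw j$ generate $\kd$, so the $\Delta_\lambda$ generate
$\kc_0(\rho)$. By \eqref{ext-verma} they are mutually orthogonal in $\kd$.
So both frames of $\kc_0(\rho)$ consist of them. By Lemma \ref{pairing}(2),
$\Delta_\triv$ and $\Delta_\sgn$ belong to the outer points. The object of
the closed cell does not depend on $s$, so the matching is the same on both
sides of $0$. We choose $\varepsilon$ accordingly.

For $n=3$ it remains to cross $s=\pm1/6$. There the phases of
$\Delta_\triv\tw j$ and $\Delta_\sgn\tw{j\mp1}$ meet. These objects are
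orthogonal by \eqref{ext-verma}, so again nothing changes.
\end{proof}

\subsection{The wall $s=1/3$}

In this subsection $n=3$. We begin with a piece of linear algebra over
$Z:=\IC[z]/z^3$. For $Z$-modules, let $\PHom\subset\Hom_Z$ consist of the
maps which factor through a free module. For complexes, we form the total
complex $\PHom^\bullet$. For $k\geq0$, let
\[ M_k:=[\,\Omega^k\IC\to Z\to\cdots\to Z\,] \]
be the minimal free resolution of $\IC$, cut off by the $k$-th syzygy. Let
$M_{-k}$ be its dual. So $M_0=\IC$, and $M_k$ has $|k|$ free terms.

\begin{lemma} \label{algebra}
Let $M$ be an indecomposable object in the bounded homotopy category of
finitely generated $Z$-modules. If $\PHom^\bullet(M,M)$ is acyclic, then $M$
is a shift of some $M_k$.
\end{lemma}

\begin{proof}
Take $M$ minimal, and let $\underline M$ be its image in the homotopy
category of the stable module category. By hypothesis,
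$\End^\bullet(M)\to\End^\bullet(\underline M)$ is a quasi-isomorphism. So
$\underline M$ is non-zero and indecomposable.

The stable category has two indecomposables, $\IC$ and $Z/z^2$. All four
morphism spaces have dimension one, and both composites of the maps between
$\IC$ and $Z/z^2$ vanish. Thus minimal complexes over it are representations
of linearly oriented quivers of type $A$. Hence $\underline M$ is a string
whose terms are alternately $\IC$ and $Z/z^2$.

Let $n_i$ be the number of summands $Z/z^i$ in $M$, counted with the sign of
their degree. Comparing the Euler characteristics of the two endomorphism
complexes gives
\[ n_3^2+(n_2+n_3)^2+(n_1+n_2+n_3)^2=(n_1+n_2)^2\leq1. \]
If the string has at least two terms, then $n_1$ and $n_2$ are non-zero.
So the three numbers squared on the left must be $0,\pm1,0$. But then
$n_1+n_2=0$, a contradiction. Hence $M$ has exactly one non-free summand
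$Q$, and $\End^\bullet(M)$ has one-dimensional cohomology.

Next consider the exact sequence of complexes
\[ 0\to\End^\bullet_Z(M)\to\End^\bullet_\IC(M)
   \xrightarrow{[z,-]}\End^\bullet_\IC(M)\to\End^\bullet_Z(M)^*\to0. \]
It shows that the kernel and the cokernel of $[z,-]$ on
$\End_\IC(\HH^*(M))$ have total dimension at most two. So
$\dim\HH^*(M)\leq1$. By minimality, a free summand in the first or in the
last term of $M$ contributes to the cohomology in that degree. So either
$M=\IC$, or one end of $M$ is $Q$ and the cohomology $\IC$ sits at the other
end. Then $M$ is a truncated minimal resolution or coresolution of $\IC$.
\end{proof}

For a complex $M$, let $t(M)$ be the total complex of
\[ Z\otimes_\IC M\xrightarrow{z\otimes1-1\otimes z}Z\otimes_\IC M\to M. \]
If $M=M_k$, the first two terms form a complex homotopy equivalent to
$[Z\xrightarrow{z}Z]$, and its right-hand term maps onto $\HH^*(M)$. For
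$k\leq0$ the cone adds two free terms to $M_k$. For $k\geq2$ it cancels
two. For $k=1$ it leaves the surjection $Z\to Z/z^2$. So up to shift,
\begin{equation} \label{t-action}
 t(M_k)\cong M_{k-2}.
\end{equation}

Now put $S:=S_\triv$. By \eqref{ext-simple} we have $\Ext^*(S,S)=Z$, where
$z$ has degree two and is $\SL_2$-invariant. So $S$ is a $\IP^2$-object. Its
twist \cite{ht} is the $G$-equivariant autoequivalence $\tau$ which sends
$E$ to the total complex of
\[ \RHom(S,E)\otimes S[-2]\xrightarrow{z\otimes1-1\otimes z}
   \RHom(S,E)\otimes S\to E. \]
It fixes $P_h$ and $P_\sgn$, and it sends $S$ to $S[-4]$. It acts trivially
on the $A$-equivariant Grothendieck group.

By Lemma \ref{verma}, the phase of $\Delta_\lambda\tw j$ at $s=1/3$ is
$j+r(\lambda)$, where $r(\triv)=0$, $r(h)=1$ and $r(\sgn)=2$. So the left
frame of $\kc_{1/3}(0)$ is
\[ (N_0,\ \Delta_h\tw{-1},\ N_1), \qquad
   N_0:=\Delta_\sgn\tw{-2},\quad N_1:=\Delta_\triv . \]
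These three objects resolve $S$, so $S\in\kc_{1/3}(0)$. Since $wS\cong S$,
Lemma \ref{pairing}(1) shows that $\tau$ preserves every $\kc_{1/3}(a)$.

\begin{proposition} \label{third}
Let $N\in\kc_{1/3}(0)$ be isotropic. Then $\tau^kN$ lies in $\tw{N_0}$ or in
$\tw{N_1}$ for some $k$. No two of the objects $\tau^kN_i$ are shifts of
each other.
\end{proposition}

\begin{proof}
We translate $B$ into $\PHom^\bullet$. Call $j+r(\lambda)$ the \emph{level}
of $S_\lambda\tw j$. In \eqref{ext-simple}, both $V$ and $\bigwedge^3V$
consist of two copies of $h$, in weights $\pm1$. The space $\bigwedge^2V$
consists of $\sgn$ in weights $0,\pm2$ and of $\triv\oplus h$ in weight $0$.
Multiplication by $z$ maps $V$ isomorphically to $\bigwedge^3V$. From this
we read off:
\begin{itemize}
\item The weights of $\Ext^*(S_\lambda,S_\mu)$ are at most
 $r:=r(\lambda)+r(\mu)$, and the weight $r$ part has dimension
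 $\max(3-r,0)$.
\item For $\lambda=\triv$, this part is a cyclic $Z$-module.
\item In general, it is spanned by classes which factor through $S$. This
 needs checking only for $\lambda=\mu=h$, where the generator is the
 product of two classes of degree one and weight one.
\end{itemize}

For a simple object $Q=S_\lambda\tw j$ of level $\leq0$, put
$\Pi Q:=\Ext^*(S,Q)^A$. This is $Z/z^{3-r(\lambda)}$ in level $0$, and zero
in negative level. By Serre duality, $\Ext^*(wQ,S)^A=\Hom_Z(\Pi Q,Z)$. So
for two such objects $Q,Q'$, composition gives surjections
\[ B(Q,Q')^A\twoheadleftarrow\Hom_Z(\Pi Q,Z)\otimes_Z\Pi Q'
   \twoheadrightarrow\PHom(\Pi Q,\Pi Q'). \]
The module in the middle is cyclic, and the two quotients have the same
dimension. Their kernels agree: the surjections are bijective if $Q$ or $Q'$
is $S$, and in the only other non-zero case both kernels are generated by
$z$. So $B(Q,Q')^A\cong\PHom(\Pi Q,\Pi Q')$, naturally with respect to
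$A$-invariant $\Ext$ classes.

By Koszul duality \cite{bgs}, the objects of $\kd$ of finite length are
bounded complexes, up to homotopy, over the $\Ext$ algebra of the simple
objects. The terms of the minimal complex of $E$ are the composition factors
of $\HH^*(E)$. If these have level $\leq0$, we apply $\Pi$ termwise and
obtain a complex $\Pi E$ of $Z$-modules. By construction,
\[ B(E,E')^A\cong\HH^*\PHom^\bullet(\Pi E,\Pi E'), \qquad
   \Pi(\tau E)\cong t(\Pi E), \]
where the first isomorphism disregards gradings.

For $N\in\kc_{1/3}(0)$, let $N'$ be the tensor product of $N$ with the
Koszul complex on the two basic invariants of $\IC[x]$. It has finite
length, and it is built from $N$, $N\tw{-2}$, $N\tw{-3}$ and $N\tw{-5}$. So
$B(N,\tilde N)=B(N',\tilde N')^A$ for $N,\tilde N\in\kc_{1/3}(0)$, by Lemma
\ref{pairing}(1). Tensoring with $h$ changes $r$ by at most one, so the
composition factors of $\Delta_\lambda\tw j$ have level at most
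$j+r(\lambda)$. Hence those of $N'$ have level $\leq0$, and we may put
$\Pi N:=\Pi N'$.

The objects $N_0'$ and $N_1'$ are twists of the coinvariant algebra, whose
graded pieces are $\triv,h,h,\sgn$. Thus $\Pi N_0=M_0$, and $\Pi N_1$ has
the terms $Z$ and $Z/z^2$. As $N_1$ is isotropic, Lemma \ref{algebra} gives
$\Pi N_1=M_{\pm1}$ up to shift.

Now let $N\neq0$ be isotropic. Then $\Pi N\neq0$, because $B(-,N)$ does not
vanish on the whole frame. By Lemma \ref{algebra} and \eqref{t-action}, some
$\Pi(\tau^kN)$ has a shift of $\Pi N_i$ as a direct summand, with $i=0$ or
$i=1$. Since $\tau^kN$ is isotropic, it follows that $B(N_i,\tau^kN)=0$. So
$\tau^kN\in\tw{N_i}$ by Lemma \ref{pairing}(3).

Finally, $N_0$ and $N_1$ have independent classes in the Grothendieck group,
so their $\tau$-orbits are disjoint. The dimension of $B(N_0,\tau^kN_i)$ is
the number of free terms of $\Pi(\tau^kN_i)$, which is unbounded in $k$. So
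no non-trivial power of $\tau$ fixes $N_i$ up to shift.
\end{proof}

\begin{lemma} \label{right-frame}
Up to shifts, the right frame of $\kc_{1/3}(0)$ has the form
$(\tau^kN_1,\ast,\tau^lN_0)$. There is $g\in\tau^\IZ\sigma$ with
$g\,\kc_{-s}(a)=\kc_s(a)$ for all $a$ and all $s\in[1/3,1/2]$.
\end{lemma}

\begin{proof}
The first and last members of the right frame are isotropic and
indecomposable. So up to shift they lie in the $\tau$-orbits of $N_0$ or
$N_1$. Their classes are independent, so they lie in different orbits.

Let $p$ be the fixed point of $N_1$, and let $j$ be the highest weight of
$N_1|_p$. Let $\kappa(N)$ be the Euler characteristic of the weight $j$ part
of $N|_p$. The function $\kappa$ is $\tau$-invariant. We have
$\kappa(N_0)=0$, because $N_0$ has smaller phase than $N_1$ for $s<1/3$. The
first member of the right frame belongs to $p$, so it has $\kappa=\pm1$ by
(c). This proves the first claim.

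The categories $\sigma\kc_{-s}(a)$ arise by the same construction from the
McKay equivalence composed with $\sigma$. They agree with $\kc_s(a)$ for
$|s|\leq1/3$. So the first claim also holds for their right frame at $1/3$.
After applying a power of $\tau$, the two right frames begin with the same
object $\Theta$. This object determines the frame up to shifts. Indeed, the
first two members generate $\{N:B(\Theta,N)=0\}$, and the second and third
are then fixed by semiorthogonality. All $s\in(1/3,1/2)$ are generic, so the
second claim follows.
\end{proof}

\subsection{The wall $s=1/2$}

Let again $n\in\{2,3\}$, and put $g:=\sigma$ if $n=2$. By the definition of
$\phi_s^\pm$, one of $\sfL^{\pm1}$ maps $\kc_{1-s}(a)$ to $\kc_{-s}(a)$.
With this sign, put $u:=g\,\sfL^{\pm1}$. Then $u\,\kc_{1-s}(a)=\kc_s(a)$ for
$s\leq1/2$ close to $1/2$. So $u$ preserves each $\kc_{1/2}(a)$, and it maps
the right frame to the left frame.

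A non-zero $\kc_{1/2}(a)$ is generated either by the object of the middle
point or by the objects of the two outer points. In the first case it has no
non-zero isotropic objects. In the second case, let $(\Theta,\Theta')$ be
its left frame.

\begin{proposition} \label{half}
Let $N\in\kc_{1/2}(a)$ be isotropic. Then $u^kN\in\tw\Theta$ for some $k$.
No two of the objects $u^k\Theta$ are shifts of each other.
\end{proposition}

\begin{proof}
We first compute $\Ext^*(\Theta,\Theta')^A$. For $n=2$ the frame is a twist
of $(\Delta_\sgn\tw{-1},\Delta_\triv)$. For $n=3$, Lemma \ref{right-frame}
shows that it is $(\tau^lN_0\tw{-1},N_1)$ for some $l$, up to shifts, a
twist and a power of $\tau$. The object $\tau^lN_0$ arises from $N_0$ by
cones with shifts of $S$. Moreover $\Ext^*(S\tw{-1},N_1)^A=0$ by Lemma
\ref{pairing}(1). So in both cases, up to shift,
\[ \Ext^*(\Theta,\Theta')^A\cong
   \Ext^*(\Delta_\sgn\tw{-\ell},\Delta_\triv)^A=\IC\oplus\IC[-1], \]
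where the last equality comes from \eqref{ext-verma}.

Thus an object of $\kc_{1/2}(a)$ is given by graded multiplicity spaces
$M,M'$ for $\Theta,\Theta'$ and two linear maps $M\to M'$ whose degrees
differ by one. This is a representation of quivers of type $A$ with
alternating orientation. So it is a direct sum of strings. The strings of
odd length are the preprojective and preinjective Kronecker modules, i.e.\
the objects obtained from $(\Theta,\Theta')$ by successive mutations.

In the right frame the order of the two fixed points is reversed, and the
object of the closed cell is unchanged. So the right frame is
$(\Theta',\ast)$ or $(\ast,\Theta)$, and $u^{\pm1}\Theta$ is a shift of
$\Theta'$. Hence the $u^k\Theta$ are the successive mutations. Up to shift,
they run exactly once through the strings of odd length.

Suppose that a string of even length is isotropic. For such a string, $M'$
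is a shift of $M$. By Lemma \ref{pairing}(2), the space
$B(\Theta,\Theta')$ is one-dimensional, say in degree $e$. By \eqref{serre},
$B(\Theta',\Theta)$ sits in degree $2n-2-e$. Isotropy means that the
connecting map between
\[ M^*\otimes M'\otimes B(\Theta,\Theta') \quad\text{and}\quad
   M'^*\otimes M\otimes B(\Theta',\Theta) \]
is an isomorphism of degree one. But these two graded spaces differ by an
even shift, a contradiction.

So if $N\neq0$ is isotropic, some $u^kN$ has a shift of $\Theta$ as a direct
summand. Then $B(\Theta,u^kN)=0$, and Lemma \ref{pairing}(3) applies.
\end{proof}

\subsection{Two copies of the standard representation}

Let $\Gamma_2$ be the group generated by $\sigma$ and $\sfL$, and let
$\Gamma_3$ be the group generated by $\sigma$, $\sfL$ and $\tau$.

\begin{theorem} \label{local-surface}
Let $m=2$, $W=\sym_n$ and $U=h$, with $n\in\{2,3\}$.
\begin{enumerate}
\item[(1)] For every linear tilting complex $T$ there is
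 $\gamma\in\Gamma_n$ such that $\gamma(T)$ is trivial.
\item[(2)] The only relation among the generators of $\Gamma_n$ is
 $\sigma^2=1$. The complex $\gamma(\hat\Lambda)$ is trivial only for
 $\gamma\in\{1,\sigma\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $\Phi$ from Lemma \ref{linearise} and put
$E:=\bigoplus E_\lambda\in\kd$. As $E$ is $\SL_2$-equivariant, we have
$B(E,E)=\Ext^*(E,E)$. By \eqref{ext-simple}, its highest weight is
$n-1=2\rho$. Let $N$ be the top of $E$ at $s$, of phase $a$. By Lemma
\ref{pairing}(1), the weights of $B(E,E)$ are at most $2a$, and the weight
$2a$ part is $B(N,N)$. Hence $a\geq\rho$, and $N$ is isotropic if $a>\rho$.
The same holds for $\gamma E$ with $\gamma\in\Gamma_n$.

The function $s\mapsto\phi^+_s(\gamma E)$ is bounded below. It is a maximum
of affine functions with slopes in $\{0,\pm\ell\}$ and constant terms in
$\rho+\IZ$. So it has a minimum, which lies in $\frac12\IZ$. We may
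therefore choose $\gamma$ and $s$ with $a=\phi_s^+(\gamma E)$ as small as
possible. Using $\sfL$, $\sigma$ and $g$, we arrange $s\in[0,1/2]$. We
replace $\Phi$ by $\gamma\Phi$.

Suppose that $a>\rho$. We claim that, after applying an element of
$\Gamma_n$ which preserves all phases at $s$, the top $N$ lies in
$\tw\Theta$ for an object $\Theta$ whose phase decreases when $s$ moves to a
suitable side.
\begin{itemize}
\item If $s=1/2$, use Proposition \ref{half} and move to the left.
\item If $n=3$ and $s=1/3$, use Proposition \ref{third}. In the case of
 $N_0$, move to the left. In the case of $N_1$, apply a further power of
 $\tau$ as in Lemma \ref{right-frame} and move to the right.
\item Otherwise, $\kc_s(a)$ is generated by mutually orthogonal objects
 $\Theta_p\tw j$ which do not change near $s$. By Lemma \ref{pairing}(2),
 the isotropic object $N$ involves only one of them, belonging to an outer
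 point. Its phase has slope $\pm\ell$.
\end{itemize}
All other factors of $E$ have phase below $a$. So a small move of $s$ lowers
$\phi^+_s$, contradicting minimality. Therefore $a=\rho$.

Let $N_\lambda$ be the factor of phase $\rho$ of $E_\lambda$. Then
$B(N_\lambda,N_\mu)$ is the weight $n-1$ part of \eqref{ext-simple}, namely
$\Hom_W(\lambda,\sgn\otimes\mu)$. So the $N_\lambda$ have independent
classes, and the frames of $\kc_s(\rho)$ involve all fixed points. If $n=2$,
this forces $s=0$, since the phases at $s=1/2$ are integers. If $n=3$, it
forces $s\in\{0,1/3\}$.

Suppose that $s=1/3$. Then $\Ext^*(S,E)=B(S,E)$ has weights at most $1$. But
this space equals $\Ext^*(\Phi^{-1}S,\bigoplus S_\lambda)$. The lowest weight
of $\HH^*(\Phi^{-1}S)$ is at most $0$, so Lemma \ref{extremal} produces a
weight at least $2$. This is a contradiction.

Thus $\phi_0^+(E)=\rho$, so $E$ is built from the $\Delta_\lambda\tw j$ with
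$j\leq0$. Then the $\SL_2$-representation $\HH^*(E)$ has no positive
weights, so it is trivial. Lemma \ref{trivial-action} concludes the proof.

(2) We may use $u$ as a generator instead of $\sfL$. Let $\tilde\Gamma$ be
the abstract free product of $\{1,\sigma\}$, $u^\IZ$ and, if $n=3$,
$\tau^\IZ$. Consider its Bass--Serre tree with fundamental domain $[0,1/2]$,
where these groups stabilise the vertices $0$, $1/2$ and $1/3$. To the point
$\gamma\cdot s$ we attach the categories $\gamma\kc_s(a)$. This is well
defined, because each stabiliser preserves the phases at its vertex. Let $f$
be the function on the tree given by the top phase of
$E:=\bigoplus S_\lambda$.

Each edge at a vertex determines frames there. In a category generated by
more than one object, different edges give frames with different first
members. This follows from Lemma \ref{verma}, Propositions \ref{third} and
\ref{half}, and Lemma \ref{right-frame}.

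We claim that along a path without backtracking which starts at the vertex
$0$, the function $f$ increases with the maximal slope $\ell$. This holds on
the first edge, since the top of $E$ at $0$ involves all $\Delta_\lambda$.
Suppose that it holds on some edge. Then the top on that edge lies in
$\tw\Theta$ for an outer object $\Theta$. It remains so at the end vertex,
because no phase grows faster. Seen from that vertex, $\Theta$ is the first
member of the frame of the incoming edge. Let $\Theta_1$ be the first member
of the frame of the next edge. As $\Theta$ is isotropic and not in
$\tw{\Theta_1}$, Lemma \ref{pairing}(3) gives $B(\Theta_1,\Theta)\neq0$. So
the last member of the new frame occurs in $\Theta$. Its phase grows with
slope $\ell$ along the new edge, which proves the claim.

Hence $\phi^+_0(\gamma^{-1}E)=f(\gamma\cdot0)>\rho$ for every
$\gamma\in\tilde\Gamma\setminus\{1,\sigma\}$. If $\gamma(\hat\Lambda)$ were
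trivial, then $\gamma^{-1}$ would permute the $S_\lambda$ up to shift, and
$\phi_0^+(\gamma^{-1}E)$ would equal $\rho$. Both assertions follow.
\end{proof}

\section{Applications}

\subsection{Autoequivalences over the symmetric product}

We return to a smooth projective variety $X$ of dimension $m\geq2$, and to
the autoequivalences $\sigma$, $\sfL$ and $\tau$ of \ref{generators}.

\begin{theorem} \label{linear}
Let $n\geq2$, and assume $m\geq3$ or $n\leq3$. Then
\[ \Aut_\lin(\DD^{\sym_n}(X^n))=\IZ\times\Pic(X^{(n)})\times\Gamma, \]
where $\IZ$ acts by shifts and
\begin{enumerate}
\item[(1)] $\Gamma=\langle\sigma\rangle=\IZ/2\IZ$ if $m\geq3$;
\item[(2)] $\Gamma=\langle\sigma\rangle*\langle\sfL\rangle=\IZ/2\IZ*\IZ$ if
 $m=2$ and $n=2$;
\item[(3)] $\Gamma=\langle\sigma\rangle*\langle\sfL\rangle*\langle\tau\rangle
 =\IZ/2\IZ*\IZ*\IZ$ if $m=2$ and $n=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
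At a point $o\in X^{(n)}$, the completion of $[X^n/\sym_n]$ is the local
model with $U=\IC^n$ and $W$ a Young subgroup. By completing its kernel, a
linear autoequivalence $\Phi$ induces an autoequivalence $\Phi_o$ of
$\Db(\hat\Lambda)$, and $\Phi_o(\hat\Lambda)$ is a linear tilting complex.
We say that $\Phi$ is \emph{trivial at $o$} if this complex is trivial. This
is an open condition on $o$, and the autoequivalences trivial at $o$ form a
group.

\emph{Step 1.} Suppose that $\Phi$ is trivial everywhere. After a shift, its
kernel is a sheaf which is reflexive over $X^{(n)}$, and $\Phi(\ko)$ is a
linearised line bundle. Where the action is free, the kernel is a line
bundle on the diagonal. So there it agrees with the kernel of
$-\otimes\Phi(\ko)$. The complement has codimension $m\geq2$, so the two
kernels are isomorphic.

The stabilisers are generated by transpositions, which are conjugate and
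have connected fixed loci. So exactly one of $\Phi(\ko)$ and
$\sigma\Phi(\ko)$ descends to $X^{(n)}$. Thus the autoequivalences which are
trivial everywhere form $\IZ\times\Pic(X^{(n)})\times\langle\sigma\rangle$.
Together with Theorem \ref{local-high}, this proves (1).

\emph{Step 2.} Let $m=2$ and $n\leq3$. If $W\neq1$, then $W=\sym_k$ with
$k\in\{2,3\}$, and $\hat\Lambda=\hat\Lambda_0[[t]]$. Here $\Lambda_0$ is the
algebra of Theorem \ref{local-surface}, and $t$ stands for the coordinates
on $V^W$. The functors $\sigma_o$ and $\sfL_o$ are the extensions of the
local $\sigma$ and $\sfL$. If $k=2$, then $\tau_o$ is the identity.

If $k=3$, then $\tau_o$ is the extension of the local $\tau$. To see this,
let $\Psi$ be the quotient of the two functors. By \ref{generators}, it
fixes $P_h$, $P_\sgn$ and $S_\triv$. So the minimal complex $T$ of
$\Psi(P_\triv)$ contains $P_\triv$ exactly once, in degree $0$. If $T$ had
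terms outside degree $0$, one of its two end terms would give a non-zero
map of non-zero degree between $T$ and $P_h\oplus P_\sgn$. This is
impossible, so $T=P_\triv$. The argument of Step 1 now shows that $\Psi$ is
the identity.

Reduction modulo $t$ turns a linear tilting complex over $\hat\Lambda$ into
one over $\hat\Lambda_0$. It commutes with the generators, and it detects
triviality. So Theorem \ref{local-surface}(1) gives, for every $\Phi$ and
$o$, a word $\gamma$ in the global generators such that $\gamma\Phi$ is
trivial at $o$. If $W=1$, no word is needed, since tilting complexes over a
commutative local ring are trivial.

\emph{Step 3.} By Step 2 we may assume that $\Phi$ is trivial at a point of
the small diagonal. Stratify $X^{(n)}$ by the type of the stabiliser. Every
stratum $\Sigma$ is irreducible and has that point in its closure. So $\Phi$
is trivial on a dense open subset of $\Sigma$.

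Let $o\in\Sigma$, and choose $\gamma$ with $\gamma\Phi$ trivial at $o$. Then
$\gamma\Phi$ is also trivial on a dense open subset of $\Sigma$, so $\gamma$
is trivial at some point of $\Sigma$. The local form of $\gamma$ is the same
at all points of $\Sigma$. Hence $\gamma$, and therefore $\Phi$, is trivial
at $o$. By Step 1, the listed autoequivalences generate $\Aut_\lin$.

The three factors commute. Theorem \ref{local-surface}(2), applied at a
point of the small diagonal, shows that there are no further relations.
\end{proof}

\subsection{Ample or anti-ample canonical bundle}

The action of $\sym_n$ is free in codimension one. So $[X^n/\sym_n]$ is the
canonical smooth stack of $X^{(n)}$, and $\Aut(X^{(n)})$ acts on
$\DD^{\sym_n}(X^n)$.

\begin{theorem} \label{full}
Let $\omega_X$ or $\omega_X^{-1}$ be ample, and let $m$, $n$ and $\Gamma$ be
as in Theorem \ref{linear}. Then
\[ \Aut(\DD^{\sym_n}(X^n))=
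   \bigl(\IZ\times\Pic(X^{(n)})\times\Gamma\bigr)\rtimes\Aut(X^{(n)}). \]
For $m=2$ and $n=2,3$, this is the group $\Aut(\Db(X^{[n]}))$.
\end{theorem}

\begin{proof}
We follow Bondal and Orlov \cite{bo}. Let $\omega$ be the canonical bundle
of the stack or its inverse, whichever is ample. Then
$X^{(n)}=\mathrm{Proj}\bigoplus_{k\geq0}\HH^0(\omega^k)$. An autoequivalence
with kernel $K$ commutes with the Serre functor. This gives an isomorphism
$K\otimes p_1^*\omega\cong K\otimes p_2^*\omega$ and a graded automorphism
$\varphi$ of the section ring, such that $p_1^*f$ and $p_2^*\varphi(f)$ act
in the same way on $K$. We obtain a homomorphism to $\Aut(X^{(n)})$, which
is split by the action above.

If $\varphi$ induces the identity on $X^{(n)}$, then $K$ is supported on the
fibre product, and the two actions of each local function $f'/f$ agree. The
converse is clear. So the kernel of the homomorphism is $\Aut_\lin$, and
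Theorem \ref{linear} applies.
\end{proof}

\begin{remarks} \leavevmode
\begin{enumerate}
\item[(1)] For $m\geq3$ the theorem says that all autoequivalences of
 $[X^n/\sym_n]$ are standard. For surfaces it gives the generation predicted
 by Krug, with standard autoequivalences taken on both sides of the McKay
 correspondence. Then no twist is needed for $n=2$, and a single one
 suffices for $n=3$.
\item[(2)] Autoequivalences obtained by inflation \cite{ploog} commute with
 $\sigma$. The centraliser of $\sigma$ in the free product $\Gamma$ is
 $\{1,\sigma\}$. So no other element of $\Gamma$ is inflated.
\item[(3)] For $m=2$, the group $\Gamma$ is isomorphic to the orbifold
 fundamental group of the following space: remove from $\IC^*$ the roots of
 unity of order $2,\dots,n$, and divide by inversion. This matches the
 expected action of the fundamental group of the K\"ahler moduli space, an
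 idea of Bezrukavnikov and Okounkov; see \cite{hls}.
\item[(4)] Our proof stops at $n=3$ for the following reason. For $n\geq4$
 there are partitions $p,q$ with $\ell_p>0>\ell_q$ and $q\neq p'$. An
 isotropic top may involve both, and then moving $s$ in either direction
 raises its phase.
\end{enumerate}
\end{remarks}

\begin{example}
By \cite[Theorem 1]{bor}, we have $\Aut(X^{(n)})=\Aut(X)$ for the surfaces
of Theorem \ref{full}, unless $n=2$ and $X$ is a product of curves.
Automorphisms of $X$ commute with $\sigma$, $\sfL$ and $\tau$. For the plane
we get
\[ \Aut(\Db((\IP^2)^{[3]}))\cong
   \IZ^2\times\mathrm{PGL}_3(\IC)\times(\IZ/2\IZ*\IZ*\IZ). \]
\end{example}

\end{document}
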